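\documentclass[a4paper]{amsart}
\usepackage{amsmath,mathrsfs,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\nnpar}[1]{\vskip 10pt \noindent {\scshape #1}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fflat}{flat}
\DeclareMathOperator{\re}{Re}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DT}{\mathcal{D}^{\mathcal{T}}}
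\newcommand{\Df}{\mathcal{D}^{f}}

\begin{document}

\title[Semipurity for closed sets]{Semipurity of tempered Deligne
cohomology with supports in a closed set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgos Gil proved a semipurity theorem for tempered Deligne cohomology
with supports in an algebraic subvariety of a projective manifold. We
prove it on every complex manifold, for every closed set such that the
Hausdorff content of its $\delta$-neighborhood decays, locally, like a
power of $\delta$. The range of vanishing is optimal, and no slower rate
of decay is sufficient. In particular, semipurity holds under a bound on
the upper box dimension, but fails for some countable compact sets. The
main step is a Dolbeault lemma for Whitney forms on sets with no analytic
structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends the semipurity theorem of tempered Deligne cohomology
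from algebraic subvarieties to closed sets that are small in a purely
metric sense.

Let $X$ be a complex manifold of dimension $d$ and let $Z\subset Y$ be
closed subsets. The currents supported in $Y$, modulo those supported in
$Z$, form a Dolbeault complex. The homology of its Deligne complex is the
tempered Deligne homology $H_n^{\DT}(Y,Z;\R(e))$. The main theorem of
Burgos Gil \cite{BG} says that, when $X$ is projective, $Y$ and $Z$ are
algebraic and $\dim_{\C}Y\le p$, this group is zero for
$n>\max(e+p,2p-1)$. This property is needed in the theory of covariant
arithmetic Chow groups \cite{BKK}. Its proof goes through the cohomology
of the formal completion of $X$ along $Y$.

We will say that $Y$ is \emph{$t$-thin} if, locally, the $t$-dimensional
Hausdorff content of its $\delta$-neighborhood is $O(\delta^\alpha)$ for
some $\alpha>0$. Every closed set of local upper box dimension less than
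$t$ is $t$-thin. Our main result (theorem \ref{thm:main}) is that, if $X$
is any complex manifold, $s\ge0$ is an integer, $Y$ is $(s+1)$-thin and
$Z$ is any closed subset of $Y$, then
\[
H_n^{\DT}(Y,Z;\R(e))=0\quad\text{for all }
n>\max(e+\lfloor s/2\rfloor,\,s-1).
\]
The corresponding formal Deligne cohomology groups vanish as well. The
theorem of \cite{BG} is the algebraic case, with $s=2p$. Other cases are
real subanalytic sets and Lipschitz submanifolds of dimension $s$, and
fractal sets of upper box dimension less than $s+1$.

The range of degrees is optimal (proposition \ref{prop:range}). As for
the hypothesis, a compact set has Hausdorff measure zero exactly when the
content of its $\delta$-neighborhood tends to zero. One would therefore
like to assume only that $\cH^{s+1}(Y)=0$. Our second result is that this
is impossible. For any rate of decay slower than every power, there is a
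countable compact set satisfying that rate for which semipurity fails
(theorem \ref{thm:rate}). Passing to the separated quotient does not
repair the statement for sets of measure zero (proposition
\ref{prop:telescope}). Thus thinness is optimal among bounds on the
content, although we do not claim that it is necessary for each
individual set. We also observe that, for compact analytic sets, all the
groups are separated, so that the duality of \cite{BG} is always perfect
(proposition \ref{prop:sep}).

Let us describe the closest earlier work. For complex analytic $Y$ and
$Z$, projectivity can already be removed using the results of Poly
\cite{Poly} and of Kashiwara and Schapira \cite{KS}. The de Rham
cohomology of Whitney forms on subanalytic sets was computed by Brasselet
and Pflaum \cite{BP}. These results depend on the analytic structure of
$Y$. For general closed subsets of Stein manifolds, Brinkschulte, Hill
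and Nacinovich \cite{BHN} study when the Dolbeault groups considered here
must be zero or infinite dimensional. Conditions on the Hausdorff measure
appear in the support theorems of Federer \cite{Fed} and Bassanelli
\cite{Bas}, and in the removable singularity theorems of Shiffman
\cite{Shi} and Harvey \cite{Har}. The former concern flat or $\C$-flat
currents, and the latter impose no growth conditions. Here the currents
have arbitrary order, and the primitives must be currents supported in
$Y$. The tempered currents of \cite{BCLR} form a different complex, which
computes Deligne--Beilinson cohomology.

The proof adapts to the operator $\bar\partial$ the idea of the
deformation theorem of Federer and Fleming \cite{FF}. We place a fine
lattice in each coordinate line of $\C^d$, in such a way that no point of
$Y$ has too many coordinates close to the lattices. In place of the
retraction onto a skeleton we use a Cauchy kernel with poles on the
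lattice and Gaussian decay. It is a weighted kernel in the sense of
\cite{BA}, built from the Weierstrass $\sigma$-function as in the
interpolation formulas of \cite{SW}. The resulting approximate solutions
are then corrected on a sequence of shrinking neighborhoods. An iteration
of this kind was used by Dufresnoy \cite{Duf} for compact sets with a
controlled basis of pseudoconvex neighborhoods.

\section{Complexes of forms and currents}

Throughout, $X$ is a complex manifold of pure dimension $d$, countable at
infinity, and $Z\subset Y$ are closed in the usual topology.

\subsection{Formal and tempered Deligne cohomology}\

\nnpar{Whitney forms and currents with support.}
Let $\mathscr{E}^*(\fflat Y)$ be the sheaf of smooth forms that vanish on
$Y$ with all their derivatives. Let $\mathscr{D}_*^{Y}$ be the sheaf of
currents supported in $Y$, graded by dimension. We put
\[
\mathscr{E}^*_{Y,Z}=\mathscr{E}^*(\fflat Z)/\mathscr{E}^*(\fflat Y),
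\qquad
\mathscr{D}_*^{Y,Z}=\mathscr{D}_*^{Y}/\mathscr{D}_*^{Z}.
\]
These are bigraded complexes of fine sheaves with a real structure. Their
global sections are denoted $E^*(Y,Z)$ and $D_*(Y,Z)$, and we omit $Z$
when it is empty. A current is supported in a closed set if and only if
it annihilates the test forms that are flat on it
\cite[Theorem 2.3.3]{Hor}. Hence, for $Y$ compact, $D_n(Y,Z)$ is the dual
of the Fr\'echet space $E^n(Y,Z)$.

\nnpar{The Deligne complexes.}
Write $E=E^*(Y,Z)$ and $D=D_*(Y,Z)$, with the filtrations
$F^eE=\bigoplus_{i\ge e}E^{i,*}$ and $F_eD=\bigoplus_{i\le e}D_{i,*}$.
Using the Deligne complex functors of \cite{Bu} and \cite[\S2.3]{BG}, we
define
\[
H^n_{\Df}(Y,Z;\R(e))=H^n(\cD^*(E,e)),\qquad
H_n^{\DT}(Y,Z;\R(e))=H_n(\cD_*(D,e)).
\]
In the algebraic case these are the groups attached in \cite{BG} to
$W=Y\setminus Z$. The two Deligne complexes are homotopy equivalent to
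the simple complexes of $E_{\R}(e)\oplus F^eE\to E$ and of
$D^{\R}(e)\oplus F_eD\to D$. Therefore there are exact sequences
\begin{gather}
H^{n}(E/F^{e+1}E)\longrightarrow H^{n+1}_{\Df}(Y,Z;\R(e+1))
\longrightarrow H^{n+1}(E_{\R}(e+1)),\label{eq:seqf}\\
H_{n+1}(D/D^{\R}(e))\longrightarrow H_n^{\DT}(Y,Z;\R(e))
\longrightarrow H_n(F_eD).\label{eq:seqt}
\end{gather}

For the examples we need the explicit form of the complex
$C^n(e)=\cD^{n+1}(E,e+1)$, where $e\ge0$. We drop the powers of $2\pi i$
and the non-zero constants in the differential $\dd_{\cD}$.
\begin{itemize}
\item For $n\le 2e$, $C^n(e)$ consists of the real $n$-forms whose
components have types $(a,b)$ with $a,b\le e$. Let $\Pi$ be the
projection onto these types.
\item For $n>2e$, $C^n(e)$ consists of the real $(n+1)$-forms whose
components have types $(a,b)$ with $a,b\ge e+1$.
\item On $C^n(e)$, the differential is $\Pi\dd$ if $n<2e$,
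$i\partial\bar\partial$ if $n=2e$, and $\dd$ if $n>2e$.
\end{itemize}
For $Y$ compact, $\cD_*(D,e)$ is, up to signs, the dual complex of
$C^*(e)$. If $Y=X$ is a ball and $Z$ is empty, then \eqref{eq:seqf} and
the usual Dolbeault and holomorphic Poincar\'e lemmas give
\begin{equation}\label{eq:ball}
H^n(C^*(e))=0\quad\text{for } n\ne 0,e.
\end{equation}

\subsection{Thin sets}\

\nnpar{Definition and examples.}
For $A\subset\R^m$, let $A_\delta$ be its open $\delta$-neighborhood. The
Hausdorff content $\cH^t_\infty(A)$ is the infimum of
$\sum_i(\diam A^i)^t$ over the countable coverings $\{A^i\}$ of $A$.

\begin{definition}
A compact set $K\subset\R^m$ is \emph{$t$-thin} if there is $\alpha>0$
such that $\cH^t_\infty(K_\delta)=O(\delta^\alpha)$ as $\delta\to0$. A
closed subset $Y$ of a manifold is \emph{$t$-thin} if each of its points
has a compact neighborhood in $Y$ that is $t$-thin in some chart.
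\end{definition}

Thinness is preserved by closed subsets, finite unions and
diffeomorphisms. So, if $Y$ is $t$-thin, every compact part of $Y$
contained in a chart is $t$-thin in that chart. A $t$-thin set is
$t'$-thin for $t'\ge t$.

\begin{remark}\label{rem:thin}
If $K$ has upper box dimension less than $t$, then $K_\delta$ is covered
by $O(\delta^{\alpha-t})$ balls of radius $2\delta$, for some $\alpha>0$.
Hence $K$ is $t$-thin. More generally, it is enough that one of the upper
intermediate dimensions $\overline{\dim}_\theta K$, $\theta>0$, of
\cite{FFK} be less than $t$. A closed subanalytic set of dimension at
most $s$ is the proper analytic image of a manifold of dimension at most
$s$ \cite[Theorem 0.1]{BM}, so it is $t$-thin for all $t>s$. In
particular, a complex analytic set of dimension at most $p$ is
$(2p+1)$-thin.
\end{remark}

\nnpar{Avoiding a lattice.}
Thinness will be used only through the next lemma. Let $b\in\{1,2\}$
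divide $m$, and write the points of $\R^m$ as $x=(x_i)$ with
$x_i\in\R^b$.

\begin{lemma}\label{lem:lattice}
Let $r\ge0$ be an integer and let $K\subset\R^m$ be compact and
$b(r+1)$-thin. There is an integer $N\ge3$ with the following property.
For every small $\eps>0$ there is $a\in\R^m$ such that, for each
$x\in K_{\eps^N}$, the inequality
\[
\dist(x_i,\,a_i+\eps^2\Z^b)\le\eps^N
\]
holds for at most $r$ indices $i$.
\end{lemma}

\begin{proof}
Put $t=b(r+1)$. For a set $I$ of $r+1$ indices, let
$p_I\colon\R^m\to\R^t$ be the projection. If $a$ does not have the
property then, for some $I$, the point $p_I(a)$ is congruent modulo
$\eps^2\Z^t$ to a point of $p_I(K_{(m+1)\eps^N})$. Projections do not
increase the content, so this set has Lebesgue measure
$O(\eps^{N\alpha})$. The proportion of such $a$ in $[0,\eps^2)^m$ is
therefore $O(\eps^{N\alpha-2t})$, and it suffices to take $N\alpha>2t$.
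\end{proof}

\section{Vanishing theorems}

\subsection{Homotopy operators}\

We treat two cases at the same time.
\begin{itemize}
\item[(R)] The space is $\R^m$, $b=1$, we consider all forms, and
$\nabla=\dd$.
\item[(C)] The space is $\R^m=\C^d$, $b=2$, we consider forms of type
$(0,*)$, and $\nabla=\bar\partial$.
\end{itemize}
Let $B^j$ be the space of such smooth forms of degree $j$ that are
bounded together with each of their derivatives. Let $\|u\|_{l,A}$ be the
supremum on $A$ of the derivatives of order at most $l$ of the
coefficients of $u$, and put $\|u\|_l=\|u\|_{l,\R^m}$.

\begin{definition}
A family of linear operators $L_\eps$ on $B^*$, defined for small
$\eps>0$, is \emph{quasi-local} if for every $l$ there is $c_l\ge0$ such
that, for all $M,\theta>0$,
\[
\|L_\eps u\|_{l,A}\le C_{l,M,\theta}
\bigl(\eps^{-c_l}\|u\|_{l,A_{\theta\eps}}+\eps^M\|u\|_l\bigr),
\]
with a constant independent of $\eps$, $u$ and $A\subset\R^m$.
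\end{definition}

Sums and compositions of quasi-local families are quasi-local. It will be
important that the same $l$ occurs on both sides of the inequality.

\begin{proposition}\label{prop:homotopy}
Let $K$ be compact and $b(r+1)$-thin. There are an integer $N\ge3$ and a
quasi-local family $h_\eps\colon B^*\to B^{*-1}$ such that, for all
$u\in B^j$ with $j>r$,
\[
u=\nabla h_\eps u+h_\eps\nabla u\quad\text{on }K_{\eps^N}.
\]
\end{proposition}

\begin{proof}
Take $N$ and $a=a(\eps)$ from lemma \ref{lem:lattice}, and put
$\delta=\eps^N$.

\emph{Case} (R). Consider the step function that sends each interval
between consecutive points of $a_i+\eps^2\Z$ to its midpoint. Let $g_i$
be its convolution with a standard mollifier of radius $\delta$. Then
$|g_i(x)-x|\le2\eps^2$, the derivatives of order $l\ge1$ of $g_i$ are
$O(\delta^{-l})$, and $g_i'$ vanishes at distance greater than $\delta$
from the lattice. Thus $\Phi(x)=(g_i(x_i))_i$ has rank at most $r$ on
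$K_\delta$, and $\Phi^*u=0$ there if $u$ has degree $j>r$. Put
\[
H(t,x)=(1-t)\Phi(x)+tx,\qquad
h_\eps u=\int_0^1\iota_{\partial/\partial t}H^*u\,\dd t.
\]
Then $u-\Phi^*u=\dd h_\eps u+h_\eps\dd u$. The family is quasi-local by
the chain rule, because $H$ moves points by $O(\eps^2)$.

\emph{Case} (C). We start in one variable. Let $\Lambda=\Z+i\Z$ and let
$\sigma$ be its Weierstrass function. It is entire, its zeros are the
points of $\Lambda$, they are simple, and
\[
\sigma(z+\lambda)=\pm e^{\pi\bar\lambda(z+\lambda/2)}\sigma(z),
\qquad\lambda\in\Lambda.
\]
Hence $|\sigma(z)|e^{-\pi|z|^2/2}$ is periodic, and the function
\[
G(z,\zeta)=\frac{\sigma(\zeta)}{\sigma(z)}\,e^{\pi\bar\zeta(z-\zeta)}
\]
satisfies $G(z+\lambda,\zeta+\lambda)=G(z,\zeta)$. Moreover, $G$ is
holomorphic in $z\notin\Lambda$, $G(z,z)=1$, and
$\partial G/\partial\bar\zeta=\pi(z-\zeta)G$.

Put $\tau=\eps^{N-2}$. For $\dist(z,\Lambda)\ge\tau/2$ we claim that
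\begin{equation}\label{eq:gauss}
|\partial^\beta(G(z,z-w))|\le C_\beta\,\tau^{-1-|\beta|}e^{-|w|^2},
\end{equation}
where $\partial^\beta$ is any derivative in $z,\bar z$ with $w$ fixed. By
periodicity we may suppose $|z|\le1$. By Cauchy's inequalities, each
derivative of $\sigma(z-w)$ is $O(e^{\pi|w|^2/2+C|w|})$. Each derivative
of $e^{\pi(\bar z-\bar w)w}$ is $O(e^{-\pi|w|^2+C|w|})$. Finally,
$\partial^\beta(1/\sigma)=O(\tau^{-1-|\beta|})$. Since $\pi/2>1$, the
claim follows.

For a function $f$ with bounded derivatives and $z\notin\Lambda$, define
\[
\mathsf{c}f(z)=\frac1\pi\int_{\C}\frac{G(z,\zeta)}{z-\zeta}\,
f(\zeta)\,\dd A(\zeta),
\]
where $\dd A$ is the Lebesgue measure. As $1/(\pi z)$ is a fundamental
solution of $\partial_{\bar z}$, we have
\[
\partial_{\bar z}\,\mathsf{c}f=f,\qquad
\mathsf{c}(\partial_{\bar z}f)(z)
=f(z)-\int_{\C}G(z,\zeta)f(\zeta)\,\dd A(\zeta)
\]
outside $\Lambda$. The second formula is an integration by parts. Choose
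a smooth $\Lambda$-periodic function $\rho$, equal to $0$ at distance at
most $\tau/2$ from $\Lambda$ and to $1$ at distance at least $\tau$, with
$\partial^\beta\rho=O(\tau^{-|\beta|})$. Define $\mathsf{h}=\rho\,
\mathsf{c}$ and
\begin{align*}
\mathsf{p}^0f&=f-\mathsf{h}\partial_{\bar z}f
=(1-\rho)f+\rho\int_{\C}G(\,\cdot\,,\zeta)f(\zeta)\,\dd A(\zeta),\\
\mathsf{p}^1f&=f-\partial_{\bar z}\mathsf{h}f
=(1-\rho)f-(\partial_{\bar z}\rho)\,\mathsf{c}f.
\end{align*}
Observe that $\mathsf{p}^1f$ vanishes at distance greater than $\tau$
from $\Lambda$.

By \eqref{eq:gauss}, each of $\mathsf{h},\mathsf{p}^0,\mathsf{p}^1$ has
the form
\[
f\longmapsto\mu(z)f(z)+\int_{\C}k(z,w)f(z-w)\,\dd A(w),
\]
with $\partial^\beta\mu=O(\tau^{-|\beta|})$ and
$|\partial^\beta k|\le C_\beta\tau^{-2-|\beta|}(1+|w|^{-1})e^{-|w|^2}$.
We let these operators act on functions on $\C^d$ through the variable
$z_i'=(z_i-a_i)/\eps^2$, the other variables being parameters. The
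resulting families $\mathsf{h}_i,\mathsf{p}_i^0,\mathsf{p}_i^1$ are
quasi-local. Indeed, after differentiating under the integral sign, the
region $|w|<\theta/\eps$ gives the first term of the required inequality.
The remaining region gives the second one, by the Gaussian decay.

Let $h_i$ be the contraction with $\partial/\partial\bar z_i'$, followed
by $\mathsf{h}_i$ on the coefficients. It anticommutes with the part of
$\bar\partial$ that involves the other variables. Hence the morphism of
complexes $P_i=1-\bar\partial h_i-h_i\bar\partial$ acts on the
coefficient of $\dd\bar z_J'$ by $\mathsf{p}_i^1$ if $i\in J$, and by
$\mathsf{p}_i^0$ if $i\notin J$. The family
\[
h_\eps=\sum_{i=1}^d h_iP_{i-1}\cdots P_1
\]
is quasi-local and satisfies
$\bar\partial h_\eps+h_\eps\bar\partial=1-P_d\cdots P_1$. Operators in
different variables commute. Thus the coefficient of $\dd\bar z'_J$ in
$P_d\cdots P_1u$ can be non-zero only where
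$\dist(z_i,a_i+\eps^2\Lambda)\le\delta$ for all $i\in J$. If $|J|>r$,
there is no such point in $K_\delta$.
\end{proof}

\subsection{The Poincar\'e and Dolbeault lemmas on a thin set}\

\nnpar{The compact case.}
We keep the two cases (R) and (C).

\begin{proposition}\label{prop:compact}
Let $Z\subset K\subset\R^m$ be compact, with $K$ a $b(r+1)$-thin set. Let
$\omega\in B^j$, $j>r$, be flat on $Z$, with $\nabla\omega$ flat on $K$.
Then there is $\eta\in B^{j-1}$, flat on $Z$, such that
$\omega-\nabla\eta$ is flat on $K$.
\end{proposition}

\begin{proof}
Take $N$ and $h_\eps$ from proposition \ref{prop:homotopy}. Fix a small
$\eps_0\le1/4$ and put
\[
\delta_k=\eps_k^N,\qquad\eps_{k+1}=\eps_k^{N+1},\qquad h_k=h_{\eps_k}.
\]
Choose cut-off functions $\phi_k$ and $\psi_k$, with derivatives of order
$l$ bounded by $C_l\delta_k^{-l}$, as follows. The function $\phi_k$ is
$1$ on $K_{\delta_k/2}$ and is supported in $K_{\delta_k}$. The function
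$1-\psi_k$ is $1$ on $Z_{\eps_k}$ and is supported in $Z_{2\eps_k}$. Put
$\chi_k=\phi_k\psi_k$ and define
\[
\omega_0=\omega,\qquad\eta_k=\chi_kh_k\omega_k,\qquad
\omega_{k+1}=\omega_k-\nabla\eta_k.
\]
Since $\nabla\omega_k=\nabla\omega$, proposition \ref{prop:homotopy}
gives
\begin{equation}\label{eq:step}
\omega_{k+1}=(1-\chi_k)\omega_k-\nabla\chi_k\wedge h_k\omega_k
+\chi_kh_k\nabla\omega.
\end{equation}

Call a sequence of forms $u_k$ \emph{moderate} if for each $l$ there is
$c$ with $\|u_k\|_l=O(\eps_k^{-c})$. Call it \emph{negligible} on the
sets $A^k$ if $\|u_k\|_{l,A^k}=O(\eps_k^M)$ for all $l$ and $M$.
Replacing $\eps_k$ by $\eps_{k+1}$ in these bounds does not change the
two notions. By quasi-locality, if $u_k$ is moderate and is negligible on
the $\eps_k$-neighborhood of $A^k$, then $h_ku_k$ is negligible on $A^k$.

First, $\omega_k$ is moderate. Indeed, by \eqref{eq:step}, for each $l$
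there is $c$, independent of $k$, such that
\[
1+\|\omega_{k+1}\|_l\le\eps_k^{-c}(1+\|\omega_k\|_l),
\]
and we have $\eps_0\cdots\eps_k\ge\eps_k^2$.

Next, $\omega_{k+1}$ is negligible on $K_{\delta_k/2}$. By Taylor's
formula, $\nabla\omega$ is negligible on $K_{2\eps_k}$, which takes care
of the last term of \eqref{eq:step}. On $K_{\delta_k/2}$ we have
$\chi_k=\psi_k$, so there the other two terms vanish outside
$Z_{2\eps_k}$. The forms $\eta_0,\dots,\eta_{k-1}$ vanish on
$Z_{3\eps_k}$. Hence $\omega_k=\omega$ on this set, and it is negligible
there because $\omega$ is flat on $Z$. Thus $\omega_k$ and $h_k\omega_k$
are negligible on $Z_{2\eps_k}$, which proves the assertion.

Finally, the $\eps_{k+1}$-neighborhood of $\supp\chi_{k+1}$ is contained
in $K_{\delta_k/2}$. Therefore $\eta_{k+1}$ is negligible on the whole of
$\R^m$, and $\eta=\sum_k\eta_k$ converges in every norm $\|\cdot\|_l$.
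Each term vanishes near $Z$, so $\eta$ is flat on $Z$. The form
$\omega-\nabla\eta=\lim\omega_k$ is flat on $K$, since
$\|\omega_k\|_{l,K}\to0$ for every $l$.
\end{proof}

\nnpar{The global case.}

\begin{theorem}\label{thm:dolbeault}
Let $Z\subset Y$ be closed subsets of $X$, and let $s,q\ge0$ be integers.
\begin{enumerate}
\item[(i)] If $Y$ is $(s+1)$-thin, the complexes $(E^*(Y,Z),\dd)$ and
$(D_*(Y,Z),\dd)$ are exact in degrees greater than $s$.
\item[(ii)] If $Y$ is $(2q+2)$-thin then, for every $i$, the complexes
$(E^{i,*}(Y,Z),\bar\partial)$ and $(D_{i,*}(Y,Z),\bar\partial)$ are exact
in degrees greater than $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $r=s$ in (i) and $r=q$ in (ii), and let $\mathscr{F}^*$ be
$\mathscr{E}^*_{Y,Z}$ or $\mathscr{E}^{i,*}_{Y,Z}$ respectively. In a
chart, the forms of type $(i,*)$ are a sum of copies of the forms of type
$(0,*)$, so locally we are in case (R) or (C).

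\emph{Forms.} Let $U$ be an open subset of a chart. We claim that
$\Gamma_c(U,\mathscr{F}^*)$ is exact in degrees $j>r$. Represent a
cocycle by a form $\omega$ with compact support in $U$, flat on $Z$, with
$\nabla\omega$ flat on $Y$. Choose $\chi\in C_c^\infty(U)$ equal to $1$
near $\supp\omega$, and put
\begin{equation}\label{eq:KZ}
K=Y\cap\supp\chi,\qquad Z'=K\cap(Z\cup\supp\dd\chi).
\end{equation}
Proposition \ref{prop:compact} gives $\eta$, flat on $Z'$, with
$\omega-\nabla\eta$ flat on $K$. Then $\chi\eta$ is flat on $Z$, and
\[
\omega-\nabla(\chi\eta)=\chi(\omega-\nabla\eta)-\nabla\chi\wedge\eta
\]
is flat on $Y$. This proves the claim.

Now take a locally finite covering $\{U_a\}$ of $X$ by relatively compact
open subsets of charts. A partition of unity shows that the \v{C}ech
complex
\[
\cdots\to\prod_{a_0,a_1}\Gamma_c(U_{a_0}\cap U_{a_1},\mathscr{F}^j)
\to\prod_{a_0}\Gamma_c(U_{a_0},\mathscr{F}^j)
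\to\Gamma(X,\mathscr{F}^j)\to0
\]
is exact. As $\mathscr{F}^*$ is bounded, $H^j(\Gamma(X,\mathscr{F}^*))$
has a finite filtration whose graded pieces are subquotients of the
groups
\[
\prod H^{j+k}(\Gamma_c(U_{a_0}\cap\dots\cap U_{a_k},\mathscr{F}^*)),
\qquad k\ge0.
\]
By the claim, these vanish for $j>r$.

\emph{Currents.} We first prove exactness on stalks. Let $T$ be a current
of degree $j>r$ defined near a point $x$, supported in $Y$, whose
differential is supported in $Z$. Take a cut-off function $\chi$ with
small support, equal to $1$ near $x$, and define $K$ and $Z'$ by
\eqref{eq:KZ}. Let $Q^*$ be the Fr\'echet complex of forms flat on $Z'$
modulo forms flat on $K$. By proposition \ref{prop:compact} it is exact
in degrees $j$ and $j+1$. In particular $\nabla Q^j$ is closed.

The differential of $\chi T$ is supported in $Z'$. So $\chi T$ defines a
continuous functional on $Q^j$ that vanishes on
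$\nabla Q^{j-1}=\ker\nabla$. By the open mapping theorem, it is
$S\circ\nabla$ for a continuous functional $S$ on $\nabla Q^j$. By the
Hahn--Banach theorem, $S$ extends to all the Whitney forms on $K$, that
is, to a current supported in $K$. The current $\chi T-S\circ\nabla$
annihilates the forms flat on $Z'$, hence is supported in $Z'$. Since
$Z'\subset Z$ near $x$, the germ of $T$ is a boundary.

In the cohomological grading, we thus have a bounded complex of fine
sheaves whose cohomology sheaves vanish below a certain degree. By the
hypercohomology spectral sequence, the cohomology of its global sections
vanishes below the same degree.
\end{proof}

\subsection{Semipurity of tempered Deligne cohomology}\

\begin{theorem}[Semipurity]\label{thm:main}
Let $X$ be a complex manifold, $s\ge0$ an integer, $Y\subset X$ an
$(s+1)$-thin closed set and $Z\subset Y$ any closed subset. Then, for all
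integers $e$ and $n>\max(e+\lfloor s/2\rfloor,s-1)$,
\[
H_n^{\DT}(Y,Z;\R(e))=0\qquad\text{and}\qquad
H^{n+1}_{\Df}(Y,Z;\R(e+1))=0.
\]
\end{theorem}

\begin{proof}
Put $q=\lfloor s/2\rfloor$. Since $s+1\le2q+2$, both parts of theorem
\ref{thm:dolbeault} apply. The complexes $E_{\R}(e+1)$ and $D/D^{\R}(e)$
are isomorphic to real direct summands of $E$ and $D$. By (i), they are
exact in degree $n+1>s$. The complexes $E/F^{e+1}E$ and $F_eD$ have
finite filtrations with graded pieces $E^{i,*}$ and $D_{i,*}$, for
$i\le e$. As $n-i>q$, they are exact in total degree $n$ by (ii). We
conclude by \eqref{eq:seqf} and \eqref{eq:seqt}.
\end{proof}

By remark \ref{rem:thin}, the semipurity theorem of \cite{BG} for a
locally closed subvariety $W$ of dimension at most $p$ is the case
$Y=\overline W$, $Z=\overline W\setminus W$ and $s=2p$.

\nnpar{The cohomological form.}
Write $H^n_{\DT,Y}(X,\R(e))=H^{\DT}_{2d-n}(Y;\R(d-e))$.

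\begin{corollary}\label{cor:coh}
Let $1\le c\le 2d$ be an integer and let $Y$ be $(2d-c+1)$-thin. Then
\[
H^n_{\DT,Y}(X,\R(e))=0\quad\text{for all }
n<\min(e+\lceil c/2\rceil,\,c+1).
\]
In particular, if $1\le p\le d$ and $Y$ is $(2d-2p+2)$-thin, then
$H^n_{\DT,Y}(X,\R(p))=0$ for all $n<2p$.
\end{corollary}

\begin{proof}
Take $s=2d-c$ in the theorem. For the last statement take $c=2p-1$.
\end{proof}

\section{Optimality}

\subsection{The range of degrees}\

\nnpar{Some non-trivial classes.}
Let $b_k$ be the Bochner--Martinelli form on $\C^k\setminus\{0\}$. It is
closed, has type $(k,k-1)$, and has integral $1$ on the unit sphere. For
$1\le\nu\le2d-1$ and $j=\lfloor\nu/2\rfloor$, put
\[
(M_\nu,\beta_\nu)=
\begin{cases}
(S^{2j+1},\ \re b_{j+1}),&\text{if }\nu=2j+1,\\
(S^1\times S^{2j-1},\ \re(\bar b_1\wedge b_j)),&\text{if }\nu=2j.
\end{cases}
\]
We place $M_\nu$ in $\C^{j+1}\times\{0\}\subset\C^d$ and pull back
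$\beta_\nu$ by the projection. Then $\beta_\nu$ is closed near $M_\nu$,
its integral on $M_\nu$ is $1$, and its components have types $(a,b)$
with $j\le a,b\le j+1$.

\begin{lemma}\label{lem:models}
Let $0\le e\le d-1$ and $1\le k\le2d-2$. There are a compact set
$A\subset\C^d$, a cycle $T\in\cD_k(D_*(A),e)$, and a compactly supported
form $\omega\in C^k(e)$ on $\C^d$, such that
\begin{enumerate}
\item[(a)] $T(\omega)\ne0$, and $|T(\gamma)|\le C\|\gamma\|_{1,A}$ for
all $\gamma$;
\item[(b)] $\omega$ is $\dd_{\cD}$-exact in a neighborhood of each point
of $A$.
\end{enumerate}
If $k>2e$, one can take $A=M_{k+1}$.
\end{lemma}

\begin{proof}
It suffices to define $\omega$ near $A$ and to multiply it by a cut-off
function.

If $k>2e$, take $A=M_{k+1}$, $\omega=\beta_{k+1}$ and $T=\int_A$. The
image of $\dd_{\cD}$ in $C^k(e)$ consists of $\dd$-exact forms, so $T$ is
a cycle. Property (b) follows from \eqref{eq:ball}.

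If $k<2e$, take $A=M_k$, $\omega=\beta_k$ and $T=\int_A$. Now
$\lfloor k/2\rfloor+1\le e$, so $\Pi\omega=\omega$ and $T\circ\Pi=T$.
Hence $T$ is a cycle. Locally $\omega=\dd\gamma$ with $\gamma$ real, and
then $\omega=\Pi\dd\Pi\gamma$.

If $k=2e$, then $e\ge1$. Let $z'$ be the coordinate of the factor
$\C^{e+1}$, let $B$ be the unit ball of $\C^{e+1}\times\{0\}$, and let
$A$ be its boundary sphere. Put
\[
\omega=|z'|^{-2e}(i\partial\bar\partial|z'|^2)^e,\qquad
T(\gamma)=\int_B i\partial\bar\partial\gamma=\int_A i\bar\partial\gamma.
\]
Then $T$ is a cycle. The function $|z'|^{-2e}$ is a non-zero multiple of
the fundamental solution of the Laplacian of $\C^{e+1}$. Therefore
$\partial\bar\partial\omega=0$ near $A$ and $T(\omega)\ne0$. Again (b)
follows from \eqref{eq:ball}.
\end{proof}

\begin{proposition}\label{prop:range}
Let $0\le s\le2d-1$, $0\le e\le d-1$, $q=\lfloor s/2\rfloor$ and
$n=\max(e+q,s-1)$. There is a compact real analytic submanifold $Y$ of
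$\PP^q\times\PP^{d-q}$, of real dimension at most $s$, with
$H_n^{\DT}(Y;\R(e))\ne0$. If $s$ is even, $Y$ can be taken complex
algebraic.
\end{proposition}

\begin{proof}
It is enough to find a cycle $T$ supported in $Y$ and a cocycle $\omega$
defined near $Y$ with $T(\omega)\ne0$. Let $\kappa$ be a K\"ahler form on
$\PP^q$.

Suppose $e<q$, so that $n=s-1>2e$. If $s$ is odd, use lemma
\ref{lem:models} in an affine chart, with $Y=M_s$. If $s$ is even, take
$Y=\PP^q\times\{0\}$, $T=\int_Y$ and $\omega=\kappa^q$.

Suppose $e\ge q$, so that $n=e+q\le2e$. Take $Y=\PP^q\times\{0\}$. Let
$w_0,\dots,w_{e-q}$ be some of the affine coordinates of the second
factor, and let $\iota_j$ be the contraction with
$\partial/\partial w_j$. Put
\[
\omega=\re(w_0\,\dd w_1\wedge\dots\wedge\dd w_{e-q}\wedge\kappa^q),
\qquad
T(\gamma)=\re\int_Y\iota_{e-q}\cdots\iota_0\,\dd\gamma.
\]
We have $\Pi\dd\omega=0$ if $e>q$, and $\partial\bar\partial\omega=0$ if
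$e=q$. Also $T(\omega)=\frac12\int_Y\kappa^q\ne0$. Only the component of
type $(e+1,q)$ of $\dd\gamma$ contributes to $T(\gamma)$. For
$\gamma=\Pi\dd\gamma'$, this component is
$\partial\bar\partial(\gamma')^{e,q-1}$. Since the $\iota_j$ anticommute
with $\bar\partial$, Stokes' theorem shows that $T$ is a cycle.
\end{proof}

\subsection{The hypothesis of thinness}\

\nnpar{No slower rate is sufficient.}

\begin{theorem}\label{thm:rate}
Let $d\ge2$. Let $\varphi$ be a positive function such that
$\varphi(\delta)/\delta^\alpha\to\infty$ as $\delta\to0$, for every
$\alpha>0$. There is a countable compact set $Y\subset\C^d$, with only
one accumulation point, such that
$\cH^1_\infty(Y_\delta)\le\varphi(\delta)$ for all small $\delta$, and
\[
H_n^{\DT}(Y;\R(e))\ne0\quad\text{for all }0\le e\le d-1,\quad
0\le n\le2d-3.
\]
In fact, none of these groups is separated for the weak topology.
\end{theorem}

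\begin{proof}
After a translation, the finitely many sets $A$ and $\supp\omega$ of
lemma \ref{lem:models} lie in an open ball $B$ of radius $R$ whose center
has norm $2R$. Choose a sequence of pairs $(k_i,e_i)$, $i\ge1$, in which
every pair of that lemma occurs infinitely often, and let $A^i$ be the
corresponding sets. We will choose numbers $0<r_i<1$ with
$r_{i+1}\le r_i/3$, so that the balls $r_iB$ are disjoint. Let $F_i$ be a
maximal $r_i^{\,i}$-separated subset of $A^i$. It has $O(r_i^{-2di})$
points, and each point of $A^i$ is within $r_i^{\,i}$ of $F_i$. Put
\[
Y=\{0\}\cup\bigcup_{i\ge1}r_iF_i.
\]

Write $\Delta_i=r_i^{4di+2}$ and $\alpha_i=1/(4d(i+1)+2)$. We choose the
$r_i$ successively, so small that
\[
1+\sum_{j\le i}\#F_j\le\Delta_i^{-1/2},\qquad
(2+6R)\delta^{\alpha_i}\le\varphi(\delta)\ \text{ for }\delta\le\Delta_i.
\]
Let $\Delta_{i+1}<\delta\le\Delta_i$. Cover $Y_\delta$ by the balls of
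radius $\delta$ centered at the points of $r_jF_j$, $j\le i$, and by the
ball of radius $3Rr_{i+1}+\delta$ centered at $0$. This gives
\[
\cH^1_\infty(Y_\delta)\le2\delta\Delta_i^{-1/2}+6Rr_{i+1}
\le2\delta^{1/2}+6R\delta^{\alpha_i}\le\varphi(\delta).
\]

Now fix $n$ and $e$, and put $k=n+1$. Take $A,T,\omega$ from lemma
\ref{lem:models}, and let $I$ be the set of $i$ with $(k_i,e_i)=(k,e)$.
Write $g_i(z)=r_iz$. The series
\[
\Omega=\sum_{i\in I}r_i^{\,i/2}(g_i^{-1})^*\omega
\]
converges with all its derivatives, since the $C^l$-norm of its general
term is $O(r_i^{\,i/2-l-2d})$. The support of each term meets $Y$ in a
finite set, near which the term is exact. So each term is a coboundary in
the complex $C^*(e)$ of Whitney forms on $Y$, and $\Omega$ lies in the
closure of the coboundaries.

Suppose that $\Omega=\dd_{\cD}\eta+\phi$, with $\phi$ flat on $Y$. Since
$T$ is a cycle,
\[
T(g_i^*\phi)=T(g_i^*\Omega)=r_i^{\,i/2}\,T(\omega),\qquad i\in I.
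\]
On the other hand, $g_i^*\phi$ is flat on $F_i$, and
$\|g_i^*\phi\|_{2,B}$ is bounded independently of $i$. Hence
$\|g_i^*\phi\|_{1,A}=O(r_i^{\,i})$, which contradicts (a).

Thus $\dd_{\cD}\colon C^{n}(e)\to C^{n+1}(e)$ does not have closed image.
A continuous linear map of Fr\'echet spaces has closed image if and only
if its transpose has weakly closed image \cite[IV, \S4]{Bou}. So the
boundaries in $\cD_n(D_*(Y),e)$ are not weakly closed. As the cycles are
weakly closed, the theorem follows.
\end{proof}

For $t\ge1$ we have $\cH^t_\infty\le\cH^1_\infty$ whenever the latter is
less than $1$. Moreover, $(n,e)=(2d-3,d-2)$ belongs to the range of
theorem \ref{thm:main} for every $s\le2d-3$. So for none of these $s$ can
the power $\delta^\alpha$ be replaced by $\varphi(\delta)$. The same set
$Y$ has $H^{2p-1}_{\DT,Y}(\C^d,\R(p))\ne0$ for all $2\le p\le d$.

\nnpar{The separated quotient.}
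The classes just found lie in the closure of zero. The next example has
classes that do not.

\begin{proposition}\label{prop:telescope}
For every $e\ge0$ there is a countable compact set
$Y\subset\C^{10(e+1)}$ such that the separated quotient of
$H^{\DT}_{2e+1}(Y;\R(e))$ is not zero.
\end{proposition}

\begin{proof}
We use the mapping telescope of the double covering of the circle. On
$\C^2\times\R$, put $g(z_1,z_2,t)=(z_2,z_1,t+1)$ and $f_0=z_1^2+z_2$. Let
$c_0$ be the circle $(z,0,0)$ and let $\Sigma_0$ be the parametrized
surface $((1-t)z,tz^2,t)$, where $|z|=1$ and $0\le t\le1$. Let
$c_i,\Sigma_i,f_i$ be their translates by $g^i$. With a suitable
orientation, the boundary of $\Sigma_i$ is $c_i-2c_{i+1}$.

The function $f_i$ has no zeros on $\Sigma_i$, and $f_{i+1}=f_i^2$ on
$c_{i+1}=\Sigma_i\cap\Sigma_{i+1}$. So the closed forms
$2^{-i}\dd\arg f_i$ and $2^{-i-1}\dd\arg f_{i+1}$ differ near $c_{i+1}$
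by an exact form. Gluing them with translates of one cut-off function of
$t$, we get a closed real $1$-form $\theta$ on a $g$-invariant
neighborhood of $\bigcup\Sigma_i$, with $g^*\theta=\theta/2$ and
$\int_{c_1}\theta=2\pi$. Multiply $\theta$ by a $g$-invariant cut-off
function equal to $1$ near $\bigcup\Sigma_i$, on whose support $z_1,z_2$
are bounded. Multiply it also by a function of $t$ that is $0$ for
$t\le1/3$ and $1$ for $t\ge2/3$. Then all the derivatives of $\theta$ are
$O(2^{-t})$.

Transport everything by $(z_1,z_2,t)\mapsto(z_1/t,z_2/t,1/t)$, keeping
the notation. This change of variables costs only powers of $t$. Hence
$\theta$ extends by zero to a smooth form on $\R^5$, flat at $0$ and
closed near each $\Sigma_i$, $i\ge1$. The sets $\Sigma_i$ now tend to
$0$. By means of Riemann sums, choose real currents $R_i$, supported in
finite subsets of $\Sigma_i$, with
$|R_i(\gamma)-\int_{\Sigma_i}\gamma|\le4^{-i}\|\gamma\|_1$. Then
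\[
T_0(\gamma)=\int_{c_1}\gamma+\sum_{i\ge1}2^{i-1}
\Bigl(R_i(\dd\gamma)-\int_{\Sigma_i}\dd\gamma\Bigr)
\]
defines a closed current with $T_0(\theta)=2\pi$. If $\gamma$ vanishes
near $0$, the integrals cancel by Stokes' theorem. So $T_0$ is supported
in the countable compact set $Y_0=\{0\}\cup\bigcup\supp R_i$, on which
$\dd\theta$ is flat.

By Whitney's extension theorem there is a $(1,0)$-form $\tilde\theta$ on
$\C^5$ whose Taylor series at the points of $\R^5$ are the
complexifications of those of $\theta$. Then $\dd\tilde\theta$ is flat on
$Y_0$. On $(\C^5)^{2e+2}$, let $Y=Y_0^{2e+2}$ and let $T$ be the product
of $2e+2$ copies of $T_0$. Let $\omega$ be the real part of the exterior
product of $e+1$ copies of $\tilde\theta$ and $e+1$ copies of its
conjugate, one on each factor. Then $\omega\in C^{2e+1}(e)$ is a Whitney
cocycle on $Y$, $T$ is a cycle, and $T(\omega)=\pm(2\pi)^{2e+2}$. Hence
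$T$ is not a limit of boundaries.
\end{proof}

\nnpar{The analytic case.}
The possibility of non-separated groups is left open in \cite{BG}, where
the duality is stated for the separated quotients. The following variant
of formal duality (compare \cite[III.3]{Hart}) shows that the phenomenon
of theorem \ref{thm:rate} does not occur in that setting.

\begin{proposition}\label{prop:sep}
If $Z\subset Y$ are compact complex analytic subsets of $X$, then all the
groups $H_n^{\DT}(Y,Z;\R(e))$ and $H^{n+1}_{\Df}(Y,Z;\R(e+1))$ are
separated, and the former is the topological dual of the latter.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.12]{KS}, the Dolbeault complexes of currents supported
in $Y$ represent the algebraic local cohomology
$R\Gamma_{[Y]}\Omega^i_X$. As $Y$ is compact, their global cohomology is
$\varinjlim_k\operatorname{Ext}^*(\mathscr{O}_X/\mathscr{I}_Y^k,
\Omega^i_X)$, which has at most countable dimension. The same holds for
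$Z$. Using the filtration $F$ and \eqref{eq:seqt}, we deduce that
$H_n^{\DT}(Y,Z;\R(e))$ has at most countable dimension.

The spaces $\cD_n=\cD_n(D,e)$ are duals of Fr\'echet--Schwartz spaces,
and so is the closed subspace $\mathrm{Z}_n$ of cycles. Let $V$ be an
algebraic complement of the boundaries in $\mathrm{Z}_n$, with its finest
locally convex topology. The surjection
$\cD_{n+1}\oplus V\to\mathrm{Z}_n$ is open, by the open mapping theorem
for countable inductive limits of Banach spaces. The cycles that are not
boundaries form the image of the open set
$\cD_{n+1}\times(V\setminus\{0\})$. So the boundaries are closed and, by
reflexivity, weakly closed. By \cite[IV, \S4]{Bou} the coboundaries are
closed too. The duality now follows from the Hahn--Banach theorem.
\end{proof}

\section{Green currents}

In arithmetic intersection theory, semipurity serves to recover the class
of a Green current from its restriction to the complement of the cycle.
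Theorem \ref{thm:main} shows that a much larger set may be removed.

\begin{corollary}
Let $1\le p\le d$ and let $Y\subset X$ be a $(2d-2p+2)$-thin closed set.
\begin{enumerate}
\item[(i)] Let $g$ be a real current of type $(p-1,p-1)$, supported in
$Y$, with $\partial\bar\partial g=0$. Then
$g=\partial u+\bar\partial\bar u$ for a current $u$ of type $(p-2,p-1)$
supported in $Y$.
\item[(ii)] Let $g,g'$ be real currents of type $(p-1,p-1)$ on $X$ with
$\partial\bar\partial g=\partial\bar\partial g'$. Suppose that
$g-g'=\partial v+\bar\partial\bar v$ on $X\setminus Y$, where $v$ is a
current of type $(p-2,p-1)$ that extends to $X$. Then $v$ has an
extension for which this equation holds on $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (i) is the vanishing of $H^{2p-1}_{\DT,Y}(X,\R(p))$ given by
corollary \ref{cor:coh}. For (ii), choose any extension $\tilde v$, apply
(i) to $g-g'-\partial\tilde v-\bar\partial\overline{\tilde v}$, and
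replace $\tilde v$ by $\tilde v+u$.
\end{proof}

The exponent $2d-2p+2$ cannot be increased. A subvariety of codimension
$p-1$ of a projective manifold is $t$-thin for every $t>2d-2p+2$. Its
current of integration has positive degree, so it does not satisfy (i).

\end{document}
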